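\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\e}{\eqref}
\newcommand{\q}{\quad}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Lap}{{\sf L}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Inertia of Hankel operators]{The inertia of Hankel operators at an arbitrary spectral level}
\author{Claude}
\date{Autonomous unpublished manuscript}

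\begin{abstract}
By a theorem of Yafaev, a Hankel form with kernel $h(t+s)$ in $L^2(\R_+)$ has as many negative squares as its sigma-function $\sigma$, the inverse Laplace transform of $h$. We extend this result from the level $0$ to all spectral levels. The total multiplicity of the spectrum below $-\ep$ equals the least degree of a polynomial $p$ such that $|p|^2(\sigma-\sigma_b)$ is a positive measure, where $\sigma_b$ is the sigma-function of some Hankel operator of norm at most $\ep$. In particular, a Hankel form bounded from below by $-\ep$ is the sum of a positive Hankel form and a Hankel form of norm at most $\ep$. The kernel may be any real distribution satisfying a growth condition at infinity, and this condition is optimal: for a nondecreasing $\omega>0$, the result holds for all kernels $O(e^{\omega(t)})$ if and only if $\int^\infty t\,\omega(t)^{-1}dt=\infty$. Beyond this threshold it fails even if $\ep$ is replaced by $K\ep$ in the bound on the norm. We also obtain a closability criterion for semibounded Hankel forms, with the same sharp threshold.
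\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A real function or distribution $h$ on $\R_+=(0,\infty)$ determines, at least formally, a symmetric Hankel operator
\[
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds
\]
in $L^2(\R_+)$. The theory of bounded operators of this type is presented in the book \cite{Pe}. D.~R.~Yafaev \cite{Y} showed that, in the sense of quadratic forms, one always has $H=\Lap^*\Sigma\Lap$. Here
\[
(\Lap f)(\lambda)=\int_0^\infty e^{-t\lambda}f(t)\,dt
\]
and $\Sigma$ is multiplication by the \emph{sigma-function} $\sigma$, the generalized function whose Laplace transform is $h$. He deduced that the total multiplicities of the positive and negative spectra satisfy
\begin{equation}\label{eq:Y}
N_\pm(H)=N_\pm(\Sigma).
\end{equation}

Relation \e{eq:Y} counts eigenvalues but does not locate them. To find the multiplicity $N_-(\ep;H)$ of the spectrum below $-\ep$, one has to study $H+\ep I$. This is not a Hankel operator, and it has no sigma-function.

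Our goal is to show that the identity operator may be replaced here by a suitable Hankel contraction. We prove that, for all $\ep\geq0$,
\begin{equation}\label{eq:I1}
N_\pm(\ep;H)=\min_{\|B\|\leq\ep}N_\pm(\Sigma-\Sigma_b),
\end{equation}
where $B$ runs over self-adjoint Hankel operators and $\Sigma_b$ corresponds to the kernel $b$ of $B$. Moreover,
\begin{equation}\label{eq:I2}
N_-(\ep;H)=\min\{\deg p:\ |p|^2(\sigma-\sigma_b)\geq0\ \text{for some $B$ with }\|B\|\leq\ep\},
\end{equation}
where $p\neq0$ is a polynomial and the inequality means that the product is a positive measure on the real line. For $\ep=0$, formula \e{eq:I1} is \e{eq:Y}.

\medskip

{\bf 1.2.}
As in \cite{Y}, we work with quadratic forms on $C_0^\infty(\R_+)$. The form need not be closable or semibounded, and the local singularities of $h$, including that at $t=0$, are arbitrary.

Relation \e{eq:Y} holds for all kernels, and one would like to have \e{eq:I1} in the same generality. This turns out to be false, and we find exactly where it breaks down. For a positive nondecreasing function $\omega$, formula \e{eq:I1} is valid for all kernels $h(t)=O(e^{\omega(t)})$ if and only if
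\begin{equation}\label{eq:T}
\int_1^\infty\frac{t\,dt}{\omega(t)}=\infty .
\end{equation}
Thus the growth $\exp(t^2\ln t)$ is admissible, while $\exp(t^2\ln^{1+\delta}t)$ with $\delta>0$ is not. If \e{eq:T} fails, the formula cannot be saved by allowing $\|B\|\leq K\ep$ with a constant $K$ independent of the kernel.

\medskip

{\bf 1.3.}
Even the case $N_-(\ep;H)=0$ is of interest. It is a one-sided Nehari theorem: $H\geq-\ep I$ if and only if $H$ is the sum of a positive Hankel form and a Hankel operator of norm at most $\ep$. This reduces semibounded Hankel forms to positive ones. We deduce that, under the same growth condition, a semibounded form is closable if and only if $h(t)\to0$ as $t\to\infty$ in the sense of distributions. We also describe its closure. Condition \e{eq:T} is optimal for this criterion too.

\medskip

{\bf 1.4.}
Let us compare these results with earlier work. The numbers $N_\pm(H)$ were computed for various classes of kernels in \cite{Y0,Y,Yq}. For $\ep=0$, formula \e{eq:I2} is a version for Hankel distributions of a classical fact: functions and sequences with finitely many negative squares are made positive by a polynomial factor; see M.~G.~Kre\u{\i}n \cite{K59} and C.~Berg, J.~P.~R.~Christensen and P.~H.~Maserick \cite{BCM}.

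For $\ep>0$, the closest result is the Adamyan--Arov--Kre\u{\i}n theorem \cite{AAK}, which concerns the singular values of bounded Hankel operators. If $H$ is compact, its self-adjoint version gives $B$ such that $\|B\|\leq\ep$ and $H-B$ has rank $N_+(\ep;H)+N_-(\ep;H)$; then \e{eq:I1} follows by counting. Tempered kernels can be reached from this case by approximation, although we have not seen these consequences stated. We do not use \cite{AAK}. A different argument is needed to cover the whole range \e{eq:T}, since rapidly growing kernels cannot be made compact by exponential damping.

Closability has been studied for \emph{positive} Hankel forms. Yafaev \cite{Yq} treated integral operators whose sigma-function is a measure on $[0,\infty)$, and described the closure for measures of polynomial growth. For Hankel matrices, he proved in \cite{Yu} that, under a quasi-analyticity assumption, closability is equivalent to the decay of the entries. C.~Berg and R.~Szwarc \cite{BS} showed that some such assumption is necessary. See also A.~Pushnitski and S.~Treil \cite{PT} for essential self-adjointness and T.~Ma, Y.~Lu and C.~Zu \cite{MLZ} for positive Helson forms.

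\medskip

{\bf 1.5.}
The proof of \e{eq:I1} starts from the observation that $d^2/dt^2$ is symmetric with respect to both terms of $H+\ep I$. Pontryagin's theorem \cite{Pon} gives an invariant subspace of codimension at most $N_-(\ep;H)$ on which the sum is nonnegative. Invariant subspaces in indefinite metrics were applied to Nehari's problem by S.~Treil and A.~Volberg \cite{TV}. On our subspace, Kre\u{\i}n's method of directing functionals (see \cite{K46} and \cite[Chapter~VIII]{Ber}) represents the form by a $2\times2$ matrix measure on the cross $\R\cup i\R$. Two parts of this measure produce functions of $t-s$, and so they should reproduce $\ep I$. The growth condition enters when we identify these parts by a uniqueness theorem of the type found by E.~B.~Vul \cite{Vul}; see S.~Sodin \cite{Sod}. The off-diagonal entry on the imaginary axis is then a symbol of $B$.

\medskip

{\bf 1.6.}
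The main theorem is stated in Section~2, and its essential part is proved in Section~3. Semibounded operators are considered in Section~4. The counterexamples showing that \e{eq:T} is optimal are constructed in Section~5.

Distributions are linear functionals, $\la\cdot,\cdot\ra$ is the corresponding bilinear pairing, and $\star$ is the convolution on $\R_+$. We put $w^*(\lambda)=\ov{w(\bar\lambda)}$ and $x_+=\max\{x,0\}$. Inessential positive constants are denoted by $C$ and $c$.

\section{The counting function and the sigma-function}

In this section we state the main theorem and reduce it to a single implication.

\medskip

{\bf 2.1.}
Let $\D=C_0^\infty(\R_+)$ and $\Y=\Lap\D$. The set $\Y$ is an algebra of entire functions of exponential type. It is invariant under the involution $w\mapsto w^*$ and under multiplication by polynomials and by $e^{-t\lambda}$, $t\geq0$. If $w=\Lap f\in\Y$ vanishes at $\lambda_0$, then $w/(\lambda-\lambda_0)\in\Y$, because this is the Laplace transform of $\int_0^te^{\lambda_0(t-s)}f(s)ds\in\D$. Hence $p\Y$ has codimension at most $\deg p$ in $\Y$ for every polynomial $p\neq0$. We set
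\[
(u,v)=\frac1{2\pi}\int_\R u(i\xi)\ov{v(i\xi)}\,d\xi,\q \|w\|^2=(w,w),\q \|w\|_1=\frac1{2\pi}\int_\R|w(i\xi)|\,d\xi,
\]
so that $\|\Lap f\|$ equals the norm $\|f\|$ in $L^2(\R_+)$.

By a \emph{kernel} we mean a real distribution $h\in\D'$. Its sigma-function is the functional on $\Y$ given by $\la\sigma,\Lap F\ra=\la h,F\ra$. The main identity of \cite{Y} reads
\[
h[f_1,f_2]:=\la h,f_1\star\bar f_2\ra=\la\sigma,w_1w_2^*\ra=:\sigma[w_1,w_2],\q w_j=\Lap f_j .
\]
The product of $\sigma$ with a polynomial $p$ is defined by $\la p\sigma,w\ra=\la\sigma,pw\ra$. It is the sigma-function of the distribution $p(-d/dt)h$.

We need two known facts. First, by the extension of Bernstein's theorem given in \cite[Theorem~5.1]{Y}, the form $h[f,f]$ is nonnegative if and only if $\sigma$ \emph{is a positive measure}. This means that $\la\sigma,w\ra=\int_\R w\,dM$, where $M\geq0$ and $\int_\R e^{-t\lambda}dM(\lambda)<\infty$ for all $t>0$.

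Second, let $\B_\ep$ be the set of kernels $b$ such that $|b[f,f]|\leq\ep\|f\|^2$. By Nehari's theorem (see \cite[Chapter~1]{Pe}), $b\in\B_\ep$ if and only if its sigma-function has the form
\begin{equation}\label{eq:Neh}
\la\sigma_b,w\ra=\frac1{2\pi}\int_\R\beta(\xi)w(i\xi)\,d\xi,\q |\beta(\xi)|\leq\ep,\q\beta(-\xi)=\ov{\beta(\xi)}.
\end{equation}

\begin{definition}
For $\ep\geq0$, let $N_\pm(\ep;h)$ be the supremum of the dimensions of subspaces of $\D$ on which $\pm h[f,f]>\ep\|f\|^2$ for $f\neq0$. We write $N_\pm(h)=N_\pm(0;h)$.
\end{definition}

The growth of a distribution will be measured by the smooth functions
\[
h_F(t)=\la h,F(\cdot-t)\ra=\la\sigma,e^{-t\lambda}\Lap F\ra,\q t\geq0,\q F\in\D.
\]

\begin{assumption}\label{G}
For every $F\in\D$,
\[
\int_1^\infty\frac{t\,dt}{\ln(2+|h_F(t)|)}=\infty.
\]
\end{assumption}

This holds for all kernels that are tempered at infinity. It also holds if $|h(t)|\leq Ce^{\omega(t)}$ for large $t$, where $\omega$ is positive, nondecreasing and satisfies \e{eq:T}. Indeed, in that case $|h_F(t)|\leq C_Fe^{\omega(t+a)}$ for large $t$ and some $a=a(F)$.

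\medskip

{\bf 2.2.}
Our main result is as follows.

\begin{theorem}\label{main}
Let $h$ be a kernel with sigma-function $\sigma$, and let $\ep\geq0$. If $\ep>0$, suppose that Assumption~\ref{G} holds. Then, for every $n=0,1,\ldots$, the following conditions are equivalent.

$1^0$ $N_-(\ep;h)\leq n$.

$2^0$ $N_-(h-b)\leq n$ for some $b\in\B_\ep$.

$3^0$ There exist $b\in\B_\ep$ and a polynomial $p\neq0$ of degree at most $n$ such that $pp^*(\sigma-\sigma_b)$ is a positive measure.

$4^0$ There exists a polynomial $p\neq0$ of degree at most $n$ such that
\[
\la\sigma,pp^*w\ra\geq-\ep\|pp^*w\|_1
\]
for all $w\in\Y$ that are nonnegative on $\R$.
\end{theorem}

Applying this theorem to $h$ and to $-h$, we obtain the precise form of \e{eq:I1}.

\begin{corollary}\label{count}
Under Assumption~\ref{G}, for all $\ep\geq0$,
\begin{equation}\label{eq:count}
N_\pm(\ep;h)=\min_{b\in\B_\ep}N_\pm(h-b),
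\end{equation}
where both sides may be infinite.
\end{corollary}

Formula \e{eq:I2} is the equivalence of $1^0$ and $3^0$. For $\ep=0$, it applies to every kernel.

\medskip

{\bf 2.3.}
We use Pontryagin's theorem \cite{Pon} (see also \cite[Chapter~IX]{Bog}): a self-adjoint operator in a Pontryagin space with $n$ negative squares has an $n$-dimensional nonpositive invariant subspace contained in its domain. It has the following algebraic consequence.

\begin{lemma}\label{Pont}
Let $\mathsf q$ be a Hermitian form on $\Y$ with $n<\infty$ negative squares. Let $A:\Y\to\Y$ be a linear operator such that $\mathsf q[Au,v]=\mathsf q[u,Av]$. Then $\mathsf q$ is nonnegative on some $A$-invariant subspace $\M\subset\Y$ of codimension at most $n$.
\end{lemma}

\begin{proof}
The subspace $\{u:\mathsf q[u,\cdot]=0\}$ is $A$-invariant. The quotient of $\Y$ by this subspace is dense in a Pontryagin space $\Pi$ with $n$ negative squares. Write $\mathsf q[u,v]=(Ju,v)_\Pi$, where $(\cdot,\cdot)_\Pi$ is a Hilbert scalar product and $J=J^*=J^{-1}$. The densely defined operator $JA$ is symmetric for this scalar product, and so it has a self-adjoint extension $S$ in a larger Hilbert space $\Pi\oplus\mathcal K$. Then $(J\oplus I)S$ extends $A$ and is self-adjoint for the indefinite product generated by $J\oplus I$. This product still has $n$ negative squares.

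Let $\mathcal N$ be the invariant subspace given by Pontryagin's theorem, and let $\M$ consist of the elements of $\Y$ orthogonal to $\mathcal N$ in the indefinite product. Clearly, $\M$ is $A$-invariant and has codimension at most $n$. If $\mathsf q[u,u]<0$ for some $u\in\M$, then $\mathcal N+\C u$ is a nonpositive subspace of dimension $n+1$. This is impossible.
\end{proof}

Note that if $d$ is the characteristic polynomial of the operator induced by $A$ in $\Y/\M$, then $d(A)\Y\subset\M$ by the Cayley--Hamilton theorem.

Three implications of Theorem~\ref{main} are now easy, and they do not require Assumption~\ref{G}.

Suppose that $2^0$ holds. Apply Lemma~\ref{Pont} to the form $(\sigma-\sigma_b)[u,v]$ and to multiplication by $\lambda$. This form is nonnegative on $p\Y$, where $p=d$ has degree at most $n$. Hence the form with sigma-function $pp^*(\sigma-\sigma_b)$ is nonnegative on $\Y$, and Bernstein's theorem gives $3^0$.

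Condition $3^0$ implies $4^0$ in view of \e{eq:Neh}.

If $4^0$ holds, take $w=uu^*$ with $u\in\Y$. Since $\|pp^*uu^*\|_1\leq\|pu\|^2$, we find that $\sigma[v,v]\geq-\ep\|v\|^2$ for all $v\in p\Y$. This subspace has codimension at most $n$, which gives $1^0$.

It remains to prove that $1^0$ implies $2^0$. For $\ep=0$ this is trivial.

\section{Construction of the bounded Hankel operator}

Here we prove the remaining implication. We fix a function $\phi\in\Y$ without zeros on $\R\cup i\R$. For example, one can take $\phi(\lambda)=(\Lap f)(\lambda+\alpha)$, where $0\leq f\in\D$, $f\neq0$, and the real number $\alpha$ is not the real part of any zero of $\Lap f$.

\medskip

{\bf 3.1.}
Let $A$ be multiplication by $\lambda^2$. Suppose that $A$ is symmetric with respect to a Hermitian form $\mathsf q$ on $\Y$, and that $\mathsf q\geq0$ on an $A$-invariant subspace $\M$ of finite codimension. With the characteristic polynomial $d$ as above, put
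\[
\Lambda=\{\lambda\in\R_+\cup i\R_+:\ d(\lambda^2)\neq0\},\q \mathcal I=\lambda^2d(\lambda^2)^2\,\Y\subset\M .
\]
The next lemma adapts Kre\u{\i}n's representation \cite{K46} to the subspace $\M$. The indices $j,k$ take the values $\pm1$, abbreviated as $\pm$.

\begin{lemma}\label{Krein}
There exists a nonnegative $2\times2$ matrix measure $(\rho_{jk})$ on $\Lambda$, finite on compact subsets, such that
\begin{equation}\label{eq:K}
\mathsf q[w,w]\geq\int_\Lambda\sum_{j,k}w(j\lambda)\ov{w(k\lambda)}\,d\rho_{jk}(\lambda),\q w\in\M.
\end{equation}
If $w\in\mathcal I$, then equality holds in \e{eq:K} and $\int_\Lambda|w(j\lambda)|^2d\rho_{jj}<\infty$ for $j=\pm$.
\end{lemma}

\begin{proof}
Factor $\M$ by the $A$-invariant subspace of vectors with $\mathsf q[w,w]=0$, and complete the quotient. The operator $A$ has a self-adjoint extension in a possibly larger Hilbert space; we denote the norm there by $\|\cdot\|_{\mathsf q}$. Let $E$ be the spectral measure of this extension, and let $\mu_{u,v}=(E(\cdot)u,v)_{\mathsf q}$ for $u,v\in\M$. We identify $\Lambda$ with the set $Z=\{z\in\R:zd(z)\neq0\}$ by the map $z=\lambda^2$.

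The functions $u_1=d(\lambda^2)\phi$ and $u_2=\lambda u_1$ belong to $\M$. For $\lambda\in\Lambda$, the vectors $(u_r(\lambda),u_r(-\lambda))$, $r=1,2$, form a basis of $\C^2$. Thus every $w\in\M$ determines numbers $a_1(z)$, $a_2(z)$ such that
\begin{equation}\label{eq:a}
w(\pm\lambda)=a_1(z)u_1(\pm\lambda)+a_2(z)u_2(\pm\lambda),\q z=\lambda^2\in Z.
\end{equation}
Let us check that
\begin{equation}\label{eq:mu}
d\mu_{w,w}=\sum_{r,s=1}^2a_r\bar a_s\,d\mu_{u_r,u_s}\q\text{on }Z.
\end{equation}

Put $u_0=w$ and $\nu=\sum_{r=0}^2\mu_{u_r,u_r}$, and write $d\mu_{u_r,u_s}=V_{rs}\,d\nu$. Let $\Delta=[z_0-\delta,z_0+\delta]$. By the theorem on differentiation of measures, for $\nu$-almost all $z_0$ we have
\[
\frac{\mu_{u_r,u_s}(\Delta)}{\nu(\Delta)}\to V_{rs}(z_0),\q\frac{\delta}{\nu(\Delta)}=O(1)\q\text{as }\delta\to0.
\]
Take such a point $z_0\in Z$. The function $v=u_0-a_1(z_0)u_1-a_2(z_0)u_2\in\M$ vanishes at both points $\pm\sqrt{z_0}$. Hence $v=(A-z_0)v_1$ for some $v_1\in\Y$. Since $d(z_0)\neq0$, the operator $A-z_0$ is invertible in $\Y/\M$, and so $v_1\in\M$. It follows that
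\[
\|E(\Delta)v\|_{\mathsf q}^2\leq\delta^2\|v_1\|_{\mathsf q}^2=o(\nu(\Delta)).
\]
Thus the nonnegative form $\sum_{r,s}V_{rs}(z_0)c_r\bar c_s$ vanishes at $c=(1,-a_1(z_0),-a_2(z_0))$. Therefore $V_{00}=\sum_{r,s=1}^2V_{rs}a_r\bar a_s$ at $z_0$, which proves \e{eq:mu}.

Solving \e{eq:a} for $a_1$ and $a_2$, we rewrite \e{eq:mu} as
\[
d\mu_{w,w}=\sum_{j,k}w(j\lambda)\ov{w(k\lambda)}\,d\rho_{jk}\q\text{on }Z,
\]
where the nonnegative matrix measure $\rho$ does not depend on $w$. Now \e{eq:K} is the inequality $\mu_{w,w}(\R)\geq\mu_{w,w}(Z)$.

If $w\in\mathcal I$, then $w=Ad(A)v$, where both $v$ and $\lambda v$ belong to $\M$. Hence the measure $d\mu_{w,w}=|zd(z)|^2d\mu_{v,v}$ is carried by $Z$, and equality holds in \e{eq:K}. Moreover, on $Z$ we have
\[
2\sum_j|w(j\lambda)|^2d\rho_{jj}=d\mu_{w,w}+|z|^{-1}d\mu_{\lambda w,\lambda w}=d\mu_{w,w}+|z||d(z)|^2d\mu_{\lambda v,\lambda v}.
\]
The last measure is finite because $\lambda v$ lies in the domain of every power of $A$.
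\end{proof}

{\bf 3.2.}
We need a one-sided variant of Vul's uniqueness theorem \cite{Vul,Sod}. Let us give a direct proof.

\begin{lemma}\label{Vul}
Let $\gamma$ be a finite complex measure on $\R\cup i\R$. Suppose that the function $m(t)=\int e^{t(-\Re\lambda)_+}d|\gamma|(\lambda)$ is finite for $t\geq0$ and that
\[
\int_1^\infty\frac{t\,dt}{\ln(2+m(t))}=\infty.
\]
If $\int e^{-t\lambda}d\gamma(\lambda)=0$ for all $t\geq0$, then $\gamma$ vanishes on $(-\infty,0)$.
\end{lemma}

\begin{proof}
If $m$ is constant, there is nothing to prove. Otherwise the function $\psi=\ln(2+m)$ is positive and convex, and $x_0:=\psi'(1)>0$.

Consider the Cauchy transform $\Psi(\zeta)=\int(\lambda-\zeta)^{-1}d\gamma(\lambda)$. By assumption, the function
\[
\frac{1-e^{-t(\lambda-\zeta)}}{\lambda-\zeta}=\int_0^te^{-s(\lambda-\zeta)}ds
\]
has zero integral with respect to $\gamma$. Hence
\[
\Psi(\zeta)=e^{t\zeta}\int\frac{e^{-t\lambda}}{\lambda-\zeta}\,d\gamma(\lambda),\q t\geq0.
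\]
In the two quadrants $\Re\zeta\leq-1$, $\pm\Im\zeta\geq1$, this gives $|\Psi(\zeta)|\leq m(t)e^{t\Re\zeta}$. So $\Psi$ is bounded there and, for $x\geq0$,
\[
-\ln|\Psi(-1\pm i-x)|\geq\sup_{t\geq0}(tx-\psi(t))=-\psi(0)+\int_0^\infty(x-\psi'(t))_+\,dt.
\]
We have $\int_{x_0}^\infty(x-a)_+x^{-3}dx=(2a)^{-1}$ for $a\geq x_0$, and $x_0\leq\psi'(t)\leq\psi(2t)/t$ for $t\geq1$. Therefore
\[
\int_{x_0}^\infty\big(\psi(0)-\ln|\Psi(-1\pm i-x)|\big)\frac{dx}{x^3}\geq\int_1^\infty\frac{t\,dt}{2\psi(2t)}=\infty.
\]
Map each quadrant onto a half-plane by squaring. We get a bounded analytic function whose logarithmic integral over the boundary equals $-\infty$. Such a function is zero (see \cite[Chapter~III]{Koo}). By analytic continuation, $\Psi=0$ in the open left half-plane off the real axis. Since $\bar\partial\Psi=-\pi\gamma$ in the sense of distributions, $\gamma$ vanishes in this half-plane.
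\end{proof}

{\bf 3.3.}
Let us complete the proof of Theorem~\ref{main}. Suppose that $1^0$ holds, so that the form
\[
\mathsf q[u,v]=\sigma[u,v]+\ep(u,v)
\]
has at most $n$ negative squares. Multiplication by $\lambda^2$ is symmetric for this form because $\lambda^2$ is real on both axes. Choose $\M$ by Lemma~\ref{Pont} and $\rho$ by Lemma~\ref{Krein}. Put $\Lambda_{\rm re}=\Lambda\cap\R$ and $\Lambda_{\rm im}=\Lambda\cap i\R$.

\begin{lemma}\label{diag}
On $\Lambda_{\rm im}$ we have $d\rho_{++}(i\xi)=d\rho_{--}(i\xi)=(2\pi)^{-1}\ep\,d\xi$.
\end{lemma}

\begin{proof}
Put $u=\lambda^2d(\lambda^2)^2\phi$ and $u_t=e^{-t\lambda}u\in\mathcal I$ for $t\geq0$. Define $F\in\D$ by $\Lap F=uu^*$. By Lemma~\ref{Krein}, the measures $d\tau_{jk}=u(j\lambda)\ov{u(k\lambda)}\,d\rho_{jk}$ are finite. Polarizing the equality in \e{eq:K}, we find that, for $t,s\geq0$,
\begin{equation}\label{eq:ts}
h_F(t+s)+\frac\ep{2\pi}\int_\R e^{-i\xi(t-s)}|u(i\xi)|^2d\xi=\sum_{j,k}\int_\Lambda e^{-jt\lambda-ks\bar\lambda}\,d\tau_{jk}(\lambda),
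\end{equation}
where all integrals converge absolutely.

Take $t=s$. The total contribution of $\Lambda_{\rm im}$ is nonnegative, and the off-diagonal terms on $\Lambda_{\rm re}$ do not depend on $t$. Hence
\[
\int_{\Lambda_{\rm re}}e^{2t\lambda}d\tau_{--}\leq|h_F(2t)|+C.
\]
Since the matrix measure $\tau$ is nonnegative and $\tau_{++}$ is finite, the Schwarz inequality yields
\begin{equation}\label{eq:off}
\int_{\Lambda_{\rm re}}e^{t\lambda}d|\tau_{j,-j}|\leq C(1+|h_F(2t)|)^{1/2},\q j=\pm.
\end{equation}

In \e{eq:ts}, the diagonal terms on $\Lambda_{\rm re}$ and the off-diagonal terms on $\Lambda_{\rm im}$ depend only on $t+s$. The other terms depend only on $t-s$. We collect the latter in a finite measure $\gamma$ on $\R\cup i\R$:
\begin{align*}
\int g\,d\gamma={}&\sum_j\int_{\Lambda_{\rm re}}g(j\lambda)\,d\tau_{j,-j}+\sum_j\int_{\Lambda_{\rm im}}g(j\lambda)\,d\tau_{jj}\\
&-\frac\ep{2\pi}\int_\R g(i\xi)|u(i\xi)|^2d\xi .
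\end{align*}
Then \e{eq:ts} says that $\int e^{-(t-s)\lambda}d\gamma$ is a function of $t+s$ for $t,s\geq0$. Any two values of $t-s$ occur with the same value of $t+s$. Therefore $\int e^{-y\lambda}d\gamma$ equals a constant $c_0$ for all $y\in\R$.

Let $\delta_0$ be the unit mass at $0$. By \e{eq:off} and Assumption~\ref{G}, Lemma~\ref{Vul} applies to $\gamma-c_0\delta_0$ and to its reflection in the origin. Thus $\gamma$ is carried by $i\R$, and the uniqueness theorem for the Fourier transform gives $\gamma=c_0\delta_0$. By construction, $\gamma$ has no mass at $0$, and so $\gamma=0$. It remains to recall that $u(\pm\lambda)\neq0$ for $\lambda\in\Lambda$.
\end{proof}

Since $\rho$ is nonnegative, Lemma~\ref{diag} implies that
\[
d\rho_{+-}(i\xi)=(2\pi)^{-1}\beta(\xi)\,d\xi,\q|\beta(\xi)|\leq\ep,\q\xi>0.
\]
Put $\beta(-\xi)=\ov{\beta(\xi)}$ and define $b\in\B_\ep$ by \e{eq:Neh}. The contribution of $\Lambda_{\rm im}$ to \e{eq:K} equals
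\[
\ep\|w\|^2+\frac1{2\pi}\int_\R\beta(\xi)w(i\xi)\ov{w(-i\xi)}\,d\xi=\ep\|w\|^2+\sigma_b[w,w],
\]
and that of $\Lambda_{\rm re}$ is nonnegative. Therefore $\sigma[w,w]\geq\sigma_b[w,w]$ for all $w\in\M$. As $\M$ has codimension at most $n$, we have $N_-(h-b)\leq n$. This concludes the proof of Theorem~\ref{main}.

\section{Semibounded Hankel operators}

We now use Theorem~\ref{main} to decide when a semibounded Hankel form defines a self-adjoint operator, and to express the negative eigenvalues of this operator through $\sigma$.

\medskip

{\bf 4.1.}
For $n=0$, Theorem~\ref{main} gives the following result.

\begin{theorem}\label{semi}
Under Assumption~\ref{G}, the estimate $h[f,f]\geq-\ep\|f\|^2$ holds on $\D$ if and only if
\begin{equation}\label{eq:dec}
h(t)=\int_\R e^{-t\lambda}dM(\lambda)+b(t),
\end{equation}
where $M$ is a positive measure and $b\in\B_\ep$.
\end{theorem}

This leads to a criterion for closability.

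\begin{theorem}\label{clos}
Let the form $h[f,f]$ be bounded from below. The following conditions are equivalent.

$1^0$ The form is closable in $L^2(\R_+)$ and Assumption~\ref{G} holds.

$2^0$ $h_F(t)\to0$ as $t\to\infty$ for every $F\in\D$.

$3^0$ Representation \e{eq:dec} holds for some $\ep$, with $M((-\infty,0])=0$.

In this case the closure of the form equals $\int_{\R_+}|\Lap f|^2dM+b[f,f]$, and its domain consists of all $f\in L^2(\R_+)$ for which this integral is finite.
\end{theorem}

\begin{proof}
By \e{eq:Neh} and the Riemann--Lebesgue lemma, $b_F(t)\to0$ for all $b\in\B_\ep$. Hence $3^0$ implies $2^0$ by dominated convergence. Conversely, $2^0$ implies Assumption~\ref{G} and therefore \e{eq:dec}. Then $\int e^{-t\lambda}\Lap F\,dM\to0$. Taking $F\geq0$, $F\neq0$, we obtain $3^0$.

Given \e{eq:dec}, the form is closable if and only if the operator $\Lap_0:L^2(\R_+)\to L^2(M)$, defined by $\Lap_0f=\Lap f$ on $\D$, is closable.

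Suppose that $1^0$ holds. Then \e{eq:dec} is true and $\Lap_0^*$ is densely defined. Let $g$ belong to its domain, and put $v=\Lap\Lap_0^*g$. The measure
\[
d\gamma=\phi\,\bar g\,dM-(2\pi)^{-1}\phi(i\xi)\ov{v(i\xi)}\,d\xi
\]
on $\R\cup i\R$ is finite. Since $e^{-t\lambda}\phi\in\Y$, it satisfies $\int e^{-t\lambda}d\gamma=0$ for $t\geq0$. Let $\Lap F=\phi\phi^*$. In the notation of Lemma~\ref{Vul}, the Schwarz inequality gives
\[
m(t)\leq C+C\Big(\int_\R e^{-2t\lambda}|\phi|^2dM\Big)^{1/2}\leq C(1+|h_F(2t)|)^{1/2}.
\]
By that lemma, $g=0$ almost everywhere with respect to $M$ on $(-\infty,0)$. Letting $t\to\infty$ in the equality $\int e^{-t\lambda}d\gamma=0$, we also get $g(0)M(\{0\})=0$. Since such functions $g$ are dense in $L^2(M)$, we obtain $3^0$.

Finally, suppose that $3^0$ holds. The estimate
\begin{equation}\label{eq:point}
|(\Lap f)(\lambda)|\leq(2\lambda)^{-1/2}\|f\|,\q\lambda>0,
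\end{equation}
shows that $\Lap$ is closed on the maximal domain $\{f\in L^2(\R_+):\Lap f\in L^2(M)\}$. Together with $2^0$, this gives $1^0$.

It remains to check that $\D$ is dense in the maximal domain in the graph norm; a similar cut-off is used in \cite{MLZ}. Choose $0\leq\theta\in\D$ with $\int\theta=1$, and put
\[
\chi_k(\lambda)=(\Lap\theta)(\lambda/k)-(\Lap\theta)(k\lambda)\in\Y.
\]
For $\Re\lambda\geq0$, $\lambda\neq0$, we have $|\chi_k(\lambda)|\leq2$ and $\chi_k(\lambda)\to1$ as $k\to\infty$. So if $f$ belongs to the maximal domain, then $\Lap^{-1}\chi_k\Lap f\to f$ in the graph norm. Next, $\chi_k(0)=0$ and $\chi_k$ decays exponentially at $+\infty$, whence $\int|\chi_k|^2\lambda^{-1}dM<\infty$. If $f_l\in\D$ and $f_l\to f$ in $L^2(\R_+)$, then \e{eq:point} shows that the functions $\Lap^{-1}\chi_k\Lap f_l\in\D$ converge to $\Lap^{-1}\chi_k\Lap f$ in the graph norm.
\end{proof}

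{\bf 4.2.}
Under the conditions of Theorem~\ref{clos}, let $H$ be the self-adjoint operator of the closed form. Since $\D$ is a form core, $N_-(\ep;h)$ is the dimension of the spectral subspace of $H$ for $(-\infty,-\ep)$. Let $-s_0\leq-s_1\leq\cdots$ be the negative eigenvalues of $H$ below its essential spectrum, counted with multiplicity. If there are finitely many of them, we continue this sequence by the smaller of $0$ and the bottom of the essential spectrum. Then $s_n$ is the least $\ep\geq0$ such that $N_-(\ep;h)\leq n$. Thus Theorem~\ref{main} yields

\begin{corollary}
For all $n=0,1,\ldots$,
\[
s_n=\min\{\|B\|:N_-(H-B)\leq n\}=\min_p\,\sup_w\big(-\la\sigma,pp^*w\ra\big).
\]
Here $B$ runs over bounded self-adjoint Hankel operators, $p$ over nonzero polynomials of degree at most $n$, and $w$ over functions in $\Y$ such that $w\geq0$ on $\R$ and $\|pp^*w\|_1\leq1$.
\end{corollary}

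\section{Kernels of rapid growth}

Here we show that the growth condition is optimal in Theorems~\ref{main}, \ref{semi} and \ref{clos}.

\medskip

{\bf 5.1.}
Throughout this section, $\omega$ is a positive nondecreasing function on $[0,\infty)$ such that
\begin{equation}\label{eq:conv}
\int_1^\infty\frac{t\,dt}{\omega(t)}<\infty.
\end{equation}

\begin{theorem}\label{sharp}
In each of the following assertions, $h$ is a real function satisfying $|h(t)|\leq Ce^{\omega(t)}$.

$1^0$ There exists $h$ such that $N_-(1;h)=0$, but $N_-(h-b)\geq1$ for all $b\in\B_1$.

$2^0$ For every $K\geq1$, there exists $h$ such that $N_-(1;h)<\infty$, but $N_-(h-b)>N_-(1;h)$ for all $b\in\B_K$.

$3^0$ There exists $h$ whose form is nonnegative and closable, although $h(t)\to+\infty$ as $t\to\infty$.
\end{theorem}

Thus \e{eq:count} holds for all kernels $O(e^{\omega(t)})$ if and only if \e{eq:T} is satisfied. Part $3^0$ is a continuous counterpart of the examples in \cite{BS}. In part $2^0$ the number $N_-(1;h)$ may depend on $K$. We do not know whether, without any growth condition, every semibounded form admits representation \e{eq:dec} with a bounded $b$ of larger norm.

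The proof relies on a compactness property. Put
\[
\Omega(x)=\sup_{t\geq0}\,(xt-\omega(t))_+,\q x\geq0.
\]
It follows from \e{eq:conv} that $\sum_k4^k/\omega(2^k)<\infty$. In particular, $\omega(t)/t^2\to\infty$, so that $\Omega$ is finite, continuous and nondecreasing. Since $\Omega(x)\leq x+\sum_{k\geq0}(2^{k+1}x-\omega(2^k))_+$, we have
\begin{equation}\label{eq:Om}
\int_1^\infty\Omega(x)\,\frac{dx}{x^3}\leq1+\sum_{k\geq0}\frac{4^{k+1}}{2\omega(2^k)}<\infty.
\end{equation}

\begin{lemma}\label{normal}
Let $g_k$ be entire functions of exponential type, which may depend on $k$. Suppose that
\[
\int_0^r|g_k(\zeta x)|\,dx\leq Ce^{\Omega(r)+r},\q r>0,\q\zeta=\pm1,\pm i,
\]
with $C$ independent of $k$. Then the sequence $g_k$ is bounded on compact subsets of $\C$. Suppose, moreover, that a subsequence converges locally uniformly to $g$, that $\|g\|_1<\infty$, and that $|g(x)|\leq Ce^{T|x|}$ on $\R$ for some $T>0$. Then $|g(\lambda)|\leq C'e^{T|\Re\lambda|}$ in $\C$.
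\end{lemma}

\begin{proof}
The primitives $G_k(\lambda)=\int_0^\lambda g_k$ have exponential type and satisfy $|G_k(\lambda)|\leq Ce^{\Omega(|\lambda|)+|\lambda|}$ on $\R\cup i\R$. By the Phragm\'en--Lindel\"of principle, in each quadrant
\begin{equation}\label{eq:Poi}
\ln^+|G_k(\lambda)|\leq\int\ln^+|G_k|\,d\varpi_\lambda,
\end{equation}
where $\varpi_\lambda$ is the harmonic measure of that quadrant. The density of $\varpi_\lambda$ is $O(r^{-3})$ at infinity. By \e{eq:Om}, the Poisson integral of $\Omega(|\lambda|)+|\lambda|$ is therefore finite and continuous in the closed quadrant. Hence the sequences $G_k$ and $g_k=G_k'$ are locally bounded.

By dominated convergence, \e{eq:Poi} remains true for the primitive $G$ of $g$. Under the additional assumptions, $\ln^+|G(\lambda)|\leq C+T|\Re\lambda|$ on both axes. In each quadrant, the right-hand side is a positive harmonic function, and so it majorizes the Poisson integral of its boundary values. The estimate thus holds in $\C$, and Cauchy's inequality gives the bound on $g$.
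\end{proof}

Part $3^0$ of Theorem~\ref{sharp} follows at once. Let $dM(\lambda)=e^{-\Omega(|\lambda|)-|\lambda|}d\lambda$ on $(-\infty,0)$, and let $h(t)=\int e^{-t\lambda}dM$. Then $0<h(t)\leq e^{\omega(t)}$ and $h(t)\to\infty$. Suppose that $f_k\in\D$, $\|f_k\|\to0$ and $\Lap f_k\to g$ in $L^2(M)$. The functions $\Lap f_k$ satisfy the first assumption of Lemma~\ref{normal}. This follows from the Schwarz inequality on the negative half-axis and on the imaginary axis, and from \e{eq:point} on the positive half-axis. Since $\Lap f_k\to0$ for $\Re\lambda>0$, Vitali's theorem shows that $\Lap f_k\to0$ everywhere. Hence $g=0$, and the form is closable.

\medskip

{\bf 5.2.}
The other two kernels are constructed by duality. Let $\ell\geq1$ be an integer and $T=2\pi\ell$. Put $f_0(t)=e^{it}$ on $(0,T)$ and $f_0(t)=0$ elsewhere. Then $\|f_0\|^2=T$, the function $F_0=f_0\star\bar f_0$ is real, and
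\[
w_0:=\Lap f_0=\frac{1-e^{-T\lambda}}{\lambda-i},\q P:=\Lap F_0=\frac{(1-e^{-T\lambda})^2}{1+\lambda^2}.
\]
Since
\begin{equation}\label{eq:P}
|P(i\xi)|=\frac{4\sin^2(T\xi/2)}{|1-\xi^2|}
\end{equation}
and $\sin^2(T\xi/2)\leq\min\{1,T^2(|\xi|-1)^2\}$, we have $\|P\|_1=O(\ln T)$ as $T\to\infty$.

The function $w_0$ vanishes at the points $\pm\lambda_j$, where $\lambda_j=ij/\ell$, $j\geq1$, $j\neq\ell$. For $m=0,1,\ldots$, set
\[
\mathsf p_m[w]=m\sum_{1\leq j\leq m,\ j\neq\ell}\big(|w(\lambda_j)|^2+|w(-\lambda_j)|^2\big);
\]
in particular, $\mathsf p_0=0$.

Let $\mathcal X$ be the real space $L^1(\R_+;e^{\omega(t)}dt)$. Note that
\begin{equation}\label{eq:X}
|(\Lap F)(\lambda)|\leq e^{\Omega(|\Re\lambda|)}\|F\|_{\mathcal X}.
\end{equation}
Let $\mathcal C_m\subset\mathcal X\times\R$ be the convex cone of pairs $(F,s)$ such that
\begin{equation}\label{eq:cone}
F=\sum_rf_r\star f_r,\q s\geq\sum_r\big(\|f_r\|^2+\mathsf p_m[\Lap f_r]\big)
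\end{equation}
for some finite family of real functions $f_r\in\D$.

\begin{lemma}\label{cone}
The point $(F_0,\|P\|_1)$ does not belong to the closure of $\mathcal C_0$. If $s<T$, then, for some $m$, the point $(F_0,s)$ does not belong to the closure of $\mathcal C_m$.
\end{lemma}

\begin{proof}
Suppose that $(F_k,s_k)\in\mathcal C_{m_k}$ and $(F_k,s_k)\to(F_0,s)$ as $k\to\infty$. With the functions $w_r=\Lap f_r$ from representation \e{eq:cone} of $(F_k,s_k)$, put
\[
P_k=\Lap F_k=\sum_rw_r^2,\q Q_k(\lambda)=\sum_rw_r(\lambda)w_r(-\lambda).
\]
The function $Q_k$ is even and has exponential type. Since the $f_r$ are real,
\[
Q_k(i\xi)=\sum_r|w_r(i\xi)|^2\geq|P_k(i\xi)|,\q\|Q_k\|_1\leq s_k,\q|Q_k(x)|^2\leq P_k(x)P_k(-x)
\]
for real $\xi$ and $x$. By \e{eq:X}, we have $P_k\to P$ pointwise and $|Q_k(x)|\leq Ce^{\Omega(|x|)}$. According to Lemma~\ref{normal}, a subsequence of $Q_k$ converges locally uniformly to an even entire function $Q$. It satisfies
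\begin{equation}\label{eq:Q}
Q(i\xi)\geq|P(i\xi)|,\q\|Q\|_1\leq s,\q|Q(x)|\leq\frac{4\sinh^2(Tx/2)}{1+x^2}.
\end{equation}
By the second part of the same lemma, $|Q(\lambda)|\leq Ce^{T|\Re\lambda|}$.

If $s=\|P\|_1$, then \e{eq:Q} forces $Q(i\xi)=|P(i\xi)|$ for all $\xi$. This is impossible because function \e{eq:P} is not differentiable at $\xi=1$. The first assertion is proved.

If the second assertion is false, we can take $m_k=k$. Then, for $j\neq\ell$ and $k\geq j$, we have $Q_k(\lambda_j)\leq s_k/k$. Hence $Q(\pm\lambda_j)=0$. By \e{eq:Q}, also $Q(0)=0$. All these zeros are at least double because $Q\geq0$ on $i\R$. Therefore
\[
R(\lambda)=-\frac{(1+\lambda^2)^2Q(\lambda)}{4\sinh^2(T\lambda/2)}
\]
is an even entire function. Outside small discs of a fixed radius around its zeros, the denominator has modulus at least $ce^{T|\Re\lambda|}$. Thus $R$ is a polynomial.

By \e{eq:P} and \e{eq:Q}, we have $|R(x)|\leq1+x^2$ and $R(i\xi)\geq|1-\xi^2|$. The first inequality gives $R=r_0+r_1\lambda^2$ with $|r_0|,|r_1|\leq1$, and then the second gives $r_0=1$, $r_1=-1$. Consequently,
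\[
Q(i\xi)=4\sin^2(T\xi/2)\,\frac{1+\xi^2}{(1-\xi^2)^2}=\frac12\big(|w_0(i\xi)|^2+|w_0(-i\xi)|^2\big).
\]
So $\|Q\|_1=\|f_0\|^2=T>s$, which contradicts \e{eq:Q}.
\end{proof}

{\bf 5.3.}
Let us finish the proof of Theorem~\ref{sharp}. The form of a kernel that is bounded on bounded intervals extends by continuity to $L^2(0,T')$ for every $T'<\infty$. In particular, it is defined on $f_0$.

Suppose that $(F_0,s)$ lies outside the closure of $\mathcal C_m$. By the Hahn--Banach theorem, there exist a real function $h_0$ with $|h_0|\leq Ce^{\omega}$ and a number $a$ such that the functional $(F,s')\mapsto\la h_0,F\ra+as'$ is nonnegative on $\mathcal C_m$ and negative at $(F_0,s)$. Since $(0,1)\in\mathcal C_m$, we have $a\geq0$. If $a=0$, then the form of $h_0$ is nonnegative, which contradicts the inequality $h_0[f_0,f_0]=\la h_0,F_0\ra<0$. So we may assume that $a=1$. Splitting $f$ into its real and imaginary parts, we obtain
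\begin{equation}\label{eq:sep}
h_0[f,f]+\|f\|^2+\mathsf p_m[\Lap f]\geq0\q\text{for }f\in\D,\qquad h_0[f_0,f_0]<-s.
\end{equation}
On the other hand, \e{eq:Neh} implies that
\begin{equation}\label{eq:bP}
|b[f_0,f_0]|\leq K\|P\|_1,\q b\in\B_K.
\end{equation}

To prove $1^0$, take $m=0$, $s=\|P\|_1$ and $h=h_0$. By \e{eq:sep} and \e{eq:bP}, we have $N_-(1;h)=0$ and $(h-b)[f_0,f_0]<0$ for all $b\in\B_1$. The last inequality persists when $f_0$ is replaced by a sufficiently close function in $C_0^\infty(0,T)$.

To prove $2^0$, choose $\ell$ so large that $s:=K\|P\|_1<T$, and choose $m$ by Lemma~\ref{cone}. Below, $j$ runs over the integers with $1\leq j\leq m$, $j\neq\ell$, and $n$ is their number. The bounded function $h_1(t)=2\sum_j\cos(jt/\ell)$ has the form
\[
h_1[f,f]=2\Re\sum_jw(\lambda_j)\ov{w(-\lambda_j)},\q w=\Lap f.
\]
Put $h=h_0+\varkappa h_1$, where $\varkappa\geq m$. The conditions $w(\lambda_j)=w(-\lambda_j)$ define a subspace of codimension at most $n$ on which $\varkappa h_1[f,f]\geq\mathsf p_m[w]$. Hence $N_-(1;h)\leq n$ by \e{eq:sep}.

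The values $w(\pm\lambda_j)$ are linearly independent functionals of $f$. So there is an $n$-dimensional subspace $V\subset\D$ on which $h_1[v,v]\leq-c\|v\|^2$. Since $w_0(\pm\lambda_j)=0$, we have $h_1[v+zf_0,v+zf_0]=h_1[v,v]$ for all $z\in\C$. Put $\delta=-h_0[f_0,f_0]-s>0$. For $f=v+zf_0$ with $v\in V$, it follows from \e{eq:bP} that
\[
(h-b)[f,f]\leq-\delta|z|^2+C(|z|\|v\|+\|v\|^2)-c\varkappa\|v\|^2,
\]
where $C$ does not depend on $b\in\B_K$ or on $\varkappa$. Fix $\varkappa$ so large that the right-hand side is negative for all $(v,z)\neq0$. Then the form of $h-b$ is negative definite on the $(n+1)$-dimensional space $V+\C f_0$. Replacing $f_0$ by a close test function, we see that $N_-(h-b)\geq n+1>N_-(1;h)$ for all $b\in\B_K$. This concludes the proof of Theorem~\ref{sharp}.

\begin{thebibliography}{99}

\bibitem{AAK} V.~M.~Adamyan, D.~Z.~Arov and M.~G.~Kre\u{\i}n, \emph{Analytic properties of the Schmidt pairs of a Hankel operator and the generalized Schur--Takagi problem}, Mat. Sb. {\bf 86} (1971), 34--75.

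\bibitem{Ber} Yu.~M.~Berezanskii, \emph{Expansions in eigenfunctions of selfadjoint operators}, Amer. Math. Soc., Providence, 1968.

\bibitem{BCM} C.~Berg, J.~P.~R.~Christensen and P.~H.~Maserick, \emph{Sequences with finitely many negative squares}, J. Funct. Anal. {\bf 79} (1988), 260--287.

\bibitem{BS} C.~Berg and R.~Szwarc, \emph{Closable Hankel operators and moment problems}, Integral Equations Operator Theory {\bf 92} (2020); arXiv:1905.03010.

\bibitem{Bog} J.~Bogn\'ar, \emph{Indefinite inner product spaces}, Springer, 1974.

\bibitem{Koo} P.~Koosis, \emph{The logarithmic integral. I}, Cambridge Univ. Press, 1988.

\bibitem{K46} M.~G.~Kre\u{\i}n, \emph{On a general method of decomposing Hermite-positive nuclei into elementary products}, Dokl. Akad. Nauk SSSR {\bf 53} (1946), 3--6.

\bibitem{K59} M.~G.~Kre\u{\i}n, \emph{Integral representation of a continuous Hermitian-indefinite function with a finite number of negative squares}, Dokl. Akad. Nauk SSSR {\bf 125} (1959), 31--34.

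\bibitem{MLZ} T.~Ma, Y.~Lu and C.~Zu, \emph{Unbounded Helson forms with a moment representation}, arXiv:2610.12252.

\bibitem{Pe} V.~V.~Peller, \emph{Hankel operators and their applications}, Springer, 2003.

\bibitem{Pon} L.~S.~Pontryagin, \emph{Hermitian operators in spaces with indefinite metric}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 8} (1944), 243--280.

\bibitem{PT} A.~Pushnitski and S.~Treil, \emph{Unbounded integral Hankel operators}, arXiv:2502.04175.

\bibitem{Sod} S.~Sodin, \emph{On a uniqueness theorem of E.~B.~Vul}, Constr. Approx. {\bf 53} (2021), 235--248.

\bibitem{TV} S.~Treil and A.~Volberg, \emph{A fixed point approach to Nehari's problem and its applications}, Oper. Theory Adv. Appl. {\bf 71} (1994), 165--186.

\bibitem{Vul} E.~B.~Vul, \emph{Uniqueness theorems for a certain class of functions represented by integrals}, Dokl. Akad. Nauk SSSR {\bf 129} (1959), 722--725.

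\bibitem{Y0} D.~R.~Yafaev, \emph{Criteria for Hankel operators to be sign-definite}, Anal. PDE {\bf 8} (2015), 183--221.

\bibitem{Y} D.~R.~Yafaev, \emph{Quasi-diagonalization of Hankel operators}, arXiv:1403.3941.

\bibitem{Yq} D.~R.~Yafaev, \emph{Quasi-Carleman operators and their spectral properties}, arXiv:1404.6742.

\bibitem{Yu} D.~R.~Yafaev, \emph{Unbounded Hankel operators and moment problems}, arXiv:1601.08042 (corrected version).

\end{thebibliography}

\end{document}
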